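\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}
\title{Large distances between nodal points and vortex-free flow
in wave-chaotic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearest distances between nodal points in open chaotic billiards are known
numerically to follow the distribution given by Berry's complex random wave.
We determine the tail of this distribution. At wave number $k$, the fraction of
nodal points with no neighbor within a distance $R$ is proved to be
$\exp[-(2+o(1))\,kR\ln\ln kR]$. The Poisson and Bernoulli approximations
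therefore both fail at large distances. The same law holds for neighbors of
prescribed chirality and for the probability that a disc contains no nodal
point.

We also show that this law gives the probability that the current crosses a
disc without forming a closed streamline. For a real random wave, the
probability that the disc contains no closed nodal line obeys it with $2$
replaced by $1$.
\end{abstract}
\maketitle

\section{Introduction}

A billiard that carries a current has a complex wave function. This function
vanishes at isolated nodal points, and the current circulates around each of
them. Berggren, Pichugin, Sadreev and Starikov \cite{BPSS} computed the
distribution of nearest distances between these points. They obtained the same
curve for the Sinai billiard, the Bunimovich billiard and Berry's random wave
\cite{Berry}, and proposed it as a universal signature of quantum chaos. They
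left its mathematical form as an open problem.

For the random wave, the density and pair correlations of nodal points were
soon found exactly \cite{BD,SBS}, and have been compared with microwave
measurements \cite{HKSUD}. Saichev, Berggren and Sadreev \cite{SBS} deduced that
the distribution rises linearly at small distances. For other distances they
gave a Poisson approximation, which has a Gaussian tail, and a Bernoulli
approximation, which has bounded support. They noted that the former decays too
quickly and that the behavior at large distances was unsettled.

The closest rigorous results concern real random waves. Nazarov and Sodin
\cite{NS} proved exponential concentration for the number of nodal lines on the
sphere, and Priya \cite{Priya} proved it in the plane. Her result bounds by
$e^{-cR}$ the probability that a disc of radius $R$ contains no closed nodal
line. Recently Hegde \cite{Hegde} showed that the probability of finding no
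critical point in the disc lies between $e^{-CR\ln R}$ and $e^{-cR}$, and asked
whether logarithmic corrections occur. These upper bounds rest on Gaussian
concentration, which gives an exponent proportional to the number of relevant
partial waves, that is, to $R$.

How rare, then, is an isolated vortex? We prove that the fraction $P(R)$ of
nodal points with no neighbor within a distance $R$ satisfies
\[
 -\ln P(R)=(2+o(1))\,kR\,\ln\ln kR ,\qquad kR\to\infty . \tag{1}
\]
The formula has a simple interpretation. About $2kR$ partial waves reach the
disc. A plane wave dominates them everywhere in the disc once the intensity of
each is reduced by a factor of order $\ln kR$, and each such reduction has
probability of order $1/\ln kR$. Most of our work goes into showing that no
other mechanism is cheaper. Equation (1) is an asymptotic statement about
Berry's function. We do not obtain a closed form at intermediate distances, and
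the agreement of this function with actual billiards remains the numerical
finding of Ref.~\cite{BPSS}.

From now on $k=1$. In polar coordinates $(r,\theta)$ of $x=(x_1,x_2)$, Berry's
function is
\[
 \psi(x)=\sum_{n\in\mathbb Z}c_nJ_n(r)e^{in\theta}, \tag{2}
\]
where the $c_n$ are independent with density $\pi^{-1}e^{-|c|^2}$. Up to a
factor $\sqrt2$, its real and imaginary parts are independent stationary
Gaussian fields with covariance $J_0(|x-x'|)$. The current
${\bf j}={\rm Im}\,(\bar\psi\nabla\psi)$ is divergence free. The chirality of a
nodal point is the sign of the Jacobian of $({\rm Re}\,\psi,{\rm Im}\,\psi)$. We
write $D_R$ for the disc $|x|<R$ and $\av_x$ for the average over it. The radius
$R$ is always large, and $c,C$ denote positive constants that may change from
line to line.

\section{Distributions of nodal points}

We define $P(R)$ as the mean density of nodal points that have no other nodal
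point at a distance less than $R$, divided by the total density $1/4\pi$. At the
origin $\psi=c_0$, and the Jacobian is $(|c_1|^2-|c_{-1}|^2)/4$. Put
$\psi^\circ=\psi-c_0J_0$. The weighted Kac--Rice formula \cite{AW} gives
\[
 P(R)=\E\big[\omega\,{\bf 1}\{\psi^\circ(x)\ne0\text{ for }0<|x|<R\}\big],
 \qquad \omega=\big||c_1|^2-|c_{-1}|^2\big| . \tag{3}
\]
The weight $\omega$ is exponentially distributed with mean one. We define
$P_+(R)$ and $P_-(R)$ in the same way, counting only neighbors of the same or of
the opposite chirality, respectively.

\begin{theorem}
Fix $0\le\alpha<2$. Let $Q(R)$ be any of $P(R)$, $P_+(R)$, $P_-(R)$, the
probability that $D_R$ contains no nodal point, and the probability that it
contains at most $R^\alpha$ nodal points. Then, as $R\to\infty$,
\[
 (2-o(1))R\ln\ln R\ \le\ -\ln Q(R)\ \le\ 2R\ln\ln R+CR . \tag{4}
\]
\end{theorem}

For independent points of the same density one would have $-\ln P(R)=R^2/4$.
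Isolated nodal points are therefore far more frequent than isolated random
points.

We begin by removing the partial waves that do not reach the disc. Put
\[
 N=\lceil R+R^{2/3}\rceil,\qquad M=2N+1 .
\]
A shift of the contour in Bessel's integral gives
$|J_n(r)|\le e^{r\sinh t-|n|t}$ for $t\ge0$. With $t=R^{-1/3}$,
\[
 |J_n(r)|\le\exp\big[1-(|n|-R)R^{-1/3}\big],\qquad r\le R. \tag{5}
\]
The first derivatives of a partial wave are bounded combinations of the two
adjacent partial waves. Hence any sum $\sum_{|n|>N}d_nJ_ne^{in\theta}$ with
$|d_n|\le2|n|$ is at most $R^{-3}$ on $D_R$, and so is its gradient. The event
\[
 \mathcal T=\{|c_n|\le|n|\text{ for all }|n|>N\}
\]
has probability at least $1-e^{-R^2}$.

\subsection{Waves with an isolated vortex}

To bound $P(R)$ from below we need a wave of moderate amplitude with exactly one
nodal point in the disc. We obtain it by adding a narrow beam to a plane wave.

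\begin{lemma}
There is a wave $\Psi=\sum w_nJ_ne^{in\theta}$, depending on $R$, with $w_0=0$,
$|w_n|\le C$ and
\[
 |\Psi(x)|\ge c_*|x|/R\qquad(x\in D_R), \tag{6}
\]
where $C$ and $c_*>0$ do not depend on $R$.
\end{lemma}

\begin{proof}
Let $g(\nu)=[-1+(1-i)\nu]e^{-\nu^2/2}/\sqrt{2\pi}$. For small $\epsilon>0$ put
\[
 U_\epsilon(X,Y)=\int_{|\nu|\le1/(2\epsilon)}g(\nu)
 \big[e^{i\nu Y-i\Omega_\epsilon(\nu)X}-1\big]d\nu,\qquad
 \Omega_\epsilon(\nu)=\frac{1-\sqrt{1-\epsilon^2\nu^2}}{\epsilon^2}.
\]
Since $0\le\Omega_\epsilon\le\nu^2$, the first and second derivatives of
$U_\epsilon$ are bounded uniformly in $X,Y,\epsilon$. As $\epsilon\to0$ we have
$\Omega_\epsilon\to\nu^2/2$ and, uniformly in $Y$,
\[
 U_\epsilon(0,Y)\to1-e^{-Y^2/2}+(1+i)Ye^{-Y^2/2}.
\]
This limit vanishes only at $Y=0$ and tends to $1$ at infinity. At the origin
$U_\epsilon=0$, $\partial_YU_\epsilon\to1+i$ and $\partial_XU_\epsilon\to i/2$.
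The last two numbers are linearly independent over the reals. So there is
$r_0\in(0,1)$ such that $|U_\epsilon|\ge c|(X,Y)|$ for $|(X,Y)|\le r_0$ and all
small $\epsilon$.

For $|Y|\ge r_0/2$ we have $|U_\epsilon(0,Y)|\ge c$. By the bound on
$\partial_XU_\epsilon$ there is therefore a fixed $X_0\in(0,r_0/2)$ such that,
for all small $\epsilon$,
\[
 |U_\epsilon(X,Y)|\ge c\min\{1,|(X,Y)|\}\qquad\text{whenever }|X|\le X_0 .
\]
Take $\epsilon^2=X_0/R$ and
$\Psi(x)=e^{ix_1}U_\epsilon(\epsilon^2x_1,\epsilon x_2)$. Then (6) holds, and
$w_0=\Psi(0)=0$. The function $\Psi$ is a superposition of plane waves with the
unit wave vectors $(\sqrt{1-\epsilon^2\nu^2},\epsilon\nu)$ and $(1,0)$. The
partial-wave coefficients of a plane wave have modulus one, so
$|w_n|\le2\int|g|$.
\end{proof}

We now prove the right-hand inequality in (4). We use the standard device of
combining a deterministic wave with weak noise (compare Ref.~\cite{Hegde}), in
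two cases:
\begin{itemize}
\item[(a)] $\Psi=e^{ix_1}$, $\mathcal I=\{|n|\le N\}$ and $t_n=1$;
\item[(b)] $\Psi$ is the wave of Lemma 1, $\mathcal I=\{0<|n|\le N\}$ and
$t_n=n/N$.
\end{itemize}
In each case let $w_n$ be the coefficients of $\Psi$. For
$b\in\mathbb C^{\mathcal I}$ put
$\psi_b=\sum_{n\in\mathcal I}b_nJ_ne^{in\theta}$. Let $\mathcal B$ be the set
of $b$ for which $|\psi_b|+|\nabla\psi_b|\le C_1\sqrt{\ln R}$ on $D_R$. The
expected $C^1$ norm on $D_R$ of the smooth stationary Gaussian field (2) is
$O(\sqrt{\ln R})$. Jensen's inequality transfers this bound to its partial sums.
For large $C_1$, the set $\mathcal B$ thus has standard Gaussian measure at
least $1/2$.

Put $\sigma=\sigma_0/\sqrt{\ln R}$, where $\sigma_0$ is a small constant.
Consider the event that $c_n=w_n+\sigma t_nb_n$ for all $n\in\mathcal I$, with
$b\in\mathcal B$. We have $|w_n+\sigma t_nb_n|^2\le2|w_n|^2+|b_n|^2$ and
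$N!/N^N\ge e^{-N}$. The probability of the event is therefore
\[
 \int_{\mathcal B}\prod_{n\in\mathcal I}\frac{\sigma^2t_n^2}{\pi}
 e^{-|w_n+\sigma t_nb_n|^2}d^2b_n\ \ge\ \sigma^{2M}e^{-CN}
 \ \ge\ e^{-2R\ln\ln R-CR}. \tag{7}
\]
We intersect this event with the independent event $\mathcal T$.

In case (a), $\psi-e^{ix_1}$ and its gradient are then at most $1/10$ on $D_R$.
In particular the disc contains no nodal point.

In case (b) the noise equals $(\sigma/iN)\partial_\theta\psi_b$, and
$|\partial_\theta\psi_b|\le r|\nabla\psi_b|$. The sum over $|n|>N$ vanishes at
the origin. Hence, on $D_R$,
\[
 |\psi^\circ-\Psi|\le\sigma_0C_1r/N+R^{-3}r\le c_*r/(2R).
\]
By (6), $|\psi^\circ|\ge c_*r/(2R)$. So the origin is the only nodal point, and
both singular values of the derivative there are at least $c_*/(2R)$. This gives
$\omega\ge cR^{-2}$. Equations (3) and (7) yield the bound for $P$, and
$P_\pm\ge P$. The right-hand inequality in (4) is proved in all cases.

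\subsection{From nodal points to closed nodal lines}

For the opposite inequality we separate the real and imaginary parts. Almost
surely zero is a regular value of $\psi$, ${\rm Re}\,\psi$ and ${\rm Im}\,\psi$,
and the same holds for $\psi^\circ$. This follows from Bulinskaya's lemma
\cite{AW}. It applies to $\psi^\circ$ away from the origin because
$1,e^{ix\cdot\xi},\xi_1e^{ix\cdot\xi},\xi_2e^{ix\cdot\xi}$ are linearly
independent on $|\xi|=1$ when $x\ne0$. At the origin it suffices that
$\omega>0$. The next observation is due to Gichev \cite{Gichev}, who made it for
eigenfunctions on surfaces.

\begin{lemma}
Let $u+iv$ be a solution of the Helmholtz equation with these regularity
properties. A disc that contains a closed nodal line of $u$ or of $v$ contains
nodal points of both chiralities.
\end{lemma}

\begin{proof}
The current has zero flux through a closed curve. On a closed nodal line of $u$
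this reads $\oint v\,\partial_nu\,dl=0$. Since $\partial_nu$ has constant sign,
$v$ must vanish on the line. The Jacobian there is
$\partial_nu\,\partial_lv$, so the zeros of $v$ on the line are simple. The sign
of $\partial_lv$ alternates from one zero to the next. The argument for a nodal
line of $v$ is the same.
\end{proof}

We next construct a smooth function that detects closed nodal lines. As in
Ref.~\cite{NS}, it looks for places where the wave resembles a large multiple of
the radial solution.

Let $d\xi$ be the uniform probability measure on the circle
$\xi=(\cos\vartheta,\sin\vartheta)$. Let $\cH$ be the real Hilbert space of
$f\in L^2(d\xi)$ with $f(-\xi)=\overline{f(\xi)}$. We denote its norm by $|f|$
and put $u_f(x)=\int f(\xi)e^{ix\cdot\xi}d\xi$. The orthonormal basis
\[
 e_0=1,\qquad e_n=\sqrt2(-i)^n\cos n\vartheta,\qquad
 e_{-n}=\sqrt2(-i)^n\sin n\vartheta\qquad(n\ge1)
\]
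corresponds to the waves $J_0$, $\sqrt2J_n\cos n\theta$ and
$\sqrt2J_n\sin n\theta$. Let $\cH_N\cong\mathbb R^M$ be the span of the $e_j$
with $|j|\le N$. The part of (2) with $|n|\le N$ equals
$(u_a+iu_{\tilde a})/\sqrt2$, where $a$ and $\tilde a$ are independent standard
Gaussian vectors in $\cH_N$.

Multiplication by $e^{ix\cdot\xi}$ is an orthogonal operator $T_x$ on $\cH$,
and $u_{T_xf}=u_f(x+\cdot)$. Define
\[
 Ke_j=k_je_j,\quad k_j=(|j|!)^{-1/4},\qquad L_x=KT_x:\cH_N\to\cH .
\]
Let $\Theta$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$
and to $1$ on $[1,\infty)$. Write $b\in\cH$ as $b_0e_0+b'$ with $b'\perp e_0$,
and set
\[
 \phi(b)=\Theta\Big(b_0-32\sqrt{1+|Kb'|^2}\Big),\qquad
 F(a)=\av_x\,\phi(L_xa). \tag{8}
\]
Take $b=L_xa$ and $|x'|\le3$. The bound $|J_n(r)|\le(r/2)^n/n!$ and the
Cauchy--Schwarz inequality give
\[
 |u_a(x+x')-b_0J_0(|x'|)|\le2(e^{9/4}-1)^{1/2}|Kb'|\le6|Kb'| .
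\]
Since $u_a(x)=b_0$ and $J_0(3)<-1/4$, it follows that
\[
 \phi(L_xa)>0\quad\Longrightarrow\quad
 u_a(x)>2\ \text{ and }\ u_a(x+x')<-2\ \text{ for }|x'|=3 . \tag{9}
\]

The following estimate is the main step. It is proved in Sec.~III.

\begin{proposition}
For fixed $0<\eta\le1/100$ and a standard Gaussian vector $a\in\cH_N$,
\[
 \Prob\{F(a)\le R^{-\eta}\}\le\exp[-(1-o(1))R\ln\ln R]. \tag{10}
\]
\end{proposition}

We deduce the left-hand inequality in (4). Let $\mathcal E$ be the event that,
for at least one of the two chiralities, $\psi$ has at most $R^\alpha$ nodal
points of that chirality in $D_R$. Suppose that $\mathcal E\cap\mathcal T$
occurs. If $x\in D_{R-3}$ and $\phi(L_xa)>0$, then by (9) ${\rm Re}\,\psi$ has a
closed nodal line in the disc of radius $3$ around $x$. By Lemma 2, $x$ is within
distance $3$ of nodal points of both chiralities. Therefore
\[
 F(a)\le9R^{\alpha-2}+6/R\le R^{-\eta},\qquad
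 \eta=\min\{1/100,\,1-\alpha/2\},
\]
and the same holds for $\tilde a$. By independence,
\[
 \Prob(\mathcal E)\le\Prob\{F\le R^{-\eta}\}^2+e^{-R^2}
 \le\exp[-(2-o(1))R\ln\ln R].
\]

Let $\mathcal E^\circ$ be the corresponding event for $\psi^\circ$. It is
independent of the event $|c_0|\le1/2$, whose probability exceeds $1/5$. When
$|c_0|\le1/2$ and $\mathcal T$ occurs, we have
$|\sqrt2\,\psi^\circ-u_a-iu_{\tilde a}|<1$ on $D_R$, which is within the margin
in (9). Hence $\Prob(\mathcal E^\circ)/5$ obeys the same bound. Finally, by (3)
and its analogues, each of $P,P_+,P_-$ is at most
\[
 \E[\omega{\bf 1}_{\mathcal E^\circ}]\le
 R^2\,\Prob(\mathcal E^\circ)+(1+R^2)e^{-R^2}.
\]
This proves Theorem 1, given the Proposition.

\begin{corollary}
The probability that the real random wave ${\rm Re}\,\psi$ has no closed nodal
line in $D_R$ is $\exp[-(1+o(1))R\ln\ln R]$. The probability that it has no
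critical point in $D_R$ is at most $\exp[-(1-o(1))R\ln\ln R]$.
\end{corollary}

\begin{proof}
On $\mathcal T$, the absence of closed nodal lines gives $F(a)\le6/R$, and (10)
applies. Conversely, by Lemma 2 and independence, the square of the first
probability is at least the probability that $\psi$ has no nodal point in $D_R$.
The last statement holds because a closed nodal line encloses an extremum.
\end{proof}

The first statement replaces the bound $e^{-cR}$ that follows from
Ref.~\cite{Priya} by the sharp one. The second shows that a diverging correction
does occur in the problem of Ref.~\cite{Hegde}. We do not claim that it is sharp
for critical points.

\section{Suppression of closed nodal lines}

To prove the Proposition we penalize $F$ by a Gibbs weight and follow the free
energy as the penalty grows. There are two possibilities at each value of the
penalty. If almost all of the $M$ directions are stiff, an identity of virial
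type gives a sharp lower bound on the mean of $F$. If a fixed fraction of them
are soft, the soft directions can be used to build closed nodal lines, and the
mean of $F$ is larger still.

\subsection{Deterministic estimates}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm of an operator or tensor. The
function $\phi$ is the composition of $K$ with a function whose derivatives of
orders one to four are bounded. Hence
$|\partial_{j_1}\cdots\partial_{j_m}\phi|\le Ck_{j_1}\cdots k_{j_m}$, and
$\|\nabla^m\phi\|\le C$, for $1\le m\le4$. We shall also use
\begin{align}
 \av_x|L_xa|^2&\le C|a|^2/R, \tag{11}\\
 \|L_xL_{x'}^T\|^2&\le C/(1+|x-x'|)\qquad(x,x'\in D_R). \tag{12}
\end{align}

For (11), recall that $\av_x|u_f(x)|^2\le C|f|^2/R$ for all $f\in L^2(d\xi)$.
This standard bound follows by cutting the circle into four arcs and applying
Plancherel's theorem on lines parallel to the axes. Apply it to $f=a\bar e_j$
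and sum with the weights $k_j^2$.

For (12), use the basis $e^{in\vartheta}$, in which $K$ is still diagonal. Since
$J_n(r)^2\le C(1+n^2)/(1+r)$,
\[
 \|KT_{x-x'}K\|^2=\sum_{m,n}k_m^2k_n^2J_{m-n}(|x-x'|)^2\le C/(1+|x-x'|).
\]
Let $\Pi$ be the projection onto $\cH_N$. The difference between $KT_{x-x'}K$
and $L_xL_{x'}^T$ is $KT_x(I-\Pi)T_{-x'}K$, and
\[
 \|KT_x(I-\Pi)\|^2=\sum_mk_m^2\sum_{|n|>N}J_{m-n}(|x|)^2=O(R^{-1}).
\]
Here we used (5) for $|m|\le R^{2/3}/2$, and $\sum_nJ_n^2=1$ for the other $m$.
This proves (12).

Consider families $B=(B_x)_{x\in D_R}$ of Hilbert--Schmidt operators on $\cH$,
with squared norm $\av_x\|B_x\|^2$. We map them to $M\times M$ matrices by
\[
 \cA B=\av_x\,L_x^TB_xL_x,\qquad\text{so that}\qquad(\cA^*E)_x=L_xEL_x^T .
\]
The kernel of $\cA^*\cA$ at $(x,x')$ is the map
$B\mapsto(L_xL_{x'}^T)B(L_xL_{x'}^T)^T$, whose Hilbert--Schmidt norm is
$\|L_xL_{x'}^T\|^2$. Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of
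$\cA^*\cA$. Schur's test and (12) give $\mu_1\le C/R$. Integrating the square of
(12) gives $\sum\mu_i^2\le CR^{-2}\ln R$. Thus
\[
 \mu_1\le\frac CR,\qquad\mu_{d+1}\le\frac CR\sqrt{\frac{\ln R}{d}} . \tag{13}
\]

The next lemma says that any fixed fraction of the directions is enough to
imitate $J_0$ near many points.

\begin{lemma}
For each $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$ such that the
following holds for large $R$. Let $S$ be a symmetric operator on $\cH_N$ with
$0\le S\le I$ and $\tr S\ge\delta M$. Then, for all $x$ in a subset of $D_R$ of
relative area at least $c_\delta$, there is $b\in\cH$ with
\[
 |b|\le C_\delta,\qquad|L_xSL_x^Tb-e_0|<1/100 . \tag{14}
\]
\end{lemma}

\begin{proof}
Extend $S$ by zero to $\cH$, and linearly to its complexification $L^2(d\xi)$.
Put $S_x=T_xST_{-x}$, so that $L_xSL_x^T=KS_xK$.

\emph{Step 1: $S_x$ is often not small.} The waves $u_{e_j}$ are orthogonal on
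$D_R$, so
$\av_x\langle S_xe_0,e_0\rangle=\sum_jS_{jj}\av_xJ_j(|x|)^2$. Lommel's integral
and Debye's asymptotics \cite{Watson} give, uniformly for
$|j|\le(1-\delta/2)R$,
\[
 \av_xJ_j(|x|)^2=J_j'(R)^2+\Big(1-\frac{j^2}{R^2}\Big)J_j(R)^2
 \sim\frac{2\sqrt{R^2-j^2}}{\pi R^2}.
\]
There are at most $2\delta M/3$ other indices with $|j|\le N$. The indices
$|j|\le(1-\delta/2)R$ therefore contribute at least $\delta M/3$ to $\tr S$.
Hence $\av_x\langle S_xe_0,e_0\rangle\ge2\kappa$ for some
$\kappa=\kappa(\delta)>0$. Since $S_x\le I$, we have
$\langle S_xe_0,e_0\rangle\ge\kappa$ on a set of relative area at least
$\kappa$.

\emph{Step 2: $S_x$ nearly commutes with multiplication by $z=e^{i\vartheta}$.}
The kernel of $S$ satisfies $\iint|S(\xi,\xi')|^2d\xi\,d\xi'\le M$. The
commutator $[z,S_x]$ has kernel $(z-z')e^{ix\cdot(\xi-\xi')}S(\xi,\xi')$.
Majorize the indicator of $D_R$ by $e^{1-|x|^2/R^2}$, integrate over $x$, and
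apply Schur's test. For all integers $j,l$ this gives
\[
 \av_x|\langle[z,S_x]z^j,z^l\rangle|^2\le CM\sup_{\zeta_0}
 \iint e^{-R^2|\xi-\xi'-\zeta_0|^2/4}\,|\xi-\xi'|^2d\xi\,d\xi' .
\]
The image of the measure $|\xi-\xi'|^2d\xi\,d\xi'$ under $\zeta=\xi-\xi'$ has
density $\pi^{-2}|\zeta|(4-|\zeta|^2)^{-1/2}$ on $|\zeta|<2$. It gives mass at
most $CR^{-3/2}$ to any disc of radius $1/R$. The right-hand side is therefore
$O(R^{-1/2})$.

\emph{Step 3: compactness.} The symmetric operators $0\le Q\le I$ on $\cH$ form
a compact metrizable space in the weak operator topology. Let $O_m$ be the set
of those for which $|KQKb-e_0|<1/100$ for some $b$ with $|b|\le m$. These sets
increase with $m$, and they are open because $K$ is compact.

Suppose that $Q$ commutes with $z$ and that $\langle Qe_0,e_0\rangle\ge\kappa$.
Then $Q$ is multiplication by a function $\rho\ge0$ with
$\int\rho\,d\xi\ge\kappa$. For $b\ne0$ the function $Kb$ is nonzero and real
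analytic, so $\langle KQKb,b\rangle=\int\rho|Kb|^2d\xi>0$. The symmetric
operator $KQK$ is thus injective and has dense range. Hence $Q$ lies in some
$O_m$. The set of all such $Q$ is compact, so a single $O_m$, with
$m=m(\kappa)$, contains it.

It follows that there is $n=n(\kappa)$ such that $Q\in O_m$ whenever
\[
 \langle Qe_0,e_0\rangle\ge\kappa\quad\text{and}\quad
 |\langle[z,Q]z^j,z^l\rangle|\le1/n\ \text{ for }|j|,|l|\le n .
\]
Otherwise a limit point of counterexamples would commute with $z$, satisfy the
first condition and lie outside $O_m$. By Steps 1 and 2 and Markov's inequality,
$S_x$ satisfies both conditions on a set of relative area at least $\kappa/2$.
\end{proof}

The vector $b$ can be taken from a fixed countable dense set, and so can be
chosen measurably in $x$ and $S$.

\subsection{The Gibbs measure}

For $s\le\frac1{100}\ln R$ put
\[
 \beta=e^s,\qquad\Lambda(s)=-\ln\E\,e^{-\beta MF(a)},\qquad
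 V(a)=\tfrac12|a|^2+\beta MF(a). \tag{15}
\]
Let $p=p(s)$ be the mean of $F$ under the probability density proportional to
$e^{-V}$. Then $\Lambda\ge0$ and $\Lambda'(s)=M\beta p$. We shall show that for
each $\delta\in(0,1/7)$ there is $s_0>1$, independent of $R$, such that
\[
 \Lambda'(s)\ge(1-7\delta)\frac M{2s}\qquad\text{whenever}\quad
 s_0\le s\le\tfrac1{100}\ln R\quad\text{and}\quad\Lambda(s)\le M\ln s . \tag{16}
\]
In the proof of (16), $o(\cdot)$ refers to $s\to\infty$, uniformly in
$R\ge e^{100s}$.

We first split the Gibbs measure into components on which the Hessian is nearly
constant, by conditioning on a noisy observation. This way of decomposing a
measure comes from the work of Eldan \cite{Eldan} and of El Alaoui and Montanari
\cite{EM}. Here we observe a few coordinates of the Hessian itself.

Put $B_x(a)=\nabla^2\phi(L_xa)$, so that $\nabla^2V=I+\beta M\cA B(a)$. Let
$d=\lfloor R^{1/3}\rfloor$ and $\varepsilon=R^{-1/3}$. Let $Y_1,\dots,Y_d$ be
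orthonormal eigenvectors of $\cA^*\cA$ for $\mu_1,\dots,\mu_d$, and put
$\Phi_i(a)=\langle B(a),Y_i\rangle$. Then
\[
 |\nabla\Phi_i|\le CR^{-1/2},\qquad\|\nabla^2\Phi_i\|\le CR^{-1/2}.
\]
The first bound follows from (11) and the Cauchy--Schwarz inequality. The second
follows from (13), because $\nabla^2\Phi_i$ is the image under $\cA$ of the
family obtained by contracting $\nabla^4\phi(L_xa)$ with $(Y_i)_x$.

Draw $a$ from the Gibbs measure. Independently, draw $x$ uniformly from $D_R$
and a standard Gaussian vector $g\in\mathbb R^d$. Denote the joint expectation
by $\E_s$, so that $p=\E_s\phi(L_xa)$. Put $y=\Phi(a)+\varepsilon g$. Given
$(x,y)$, the density of $a$ is proportional to $e^{-W}$, where
\[
 W(a)=V(a)+\frac{|\Phi(a)-y|^2}{2\varepsilon^2}.
\]
From here on, derivatives in $a$ are taken at fixed $x$ and $y$. The difference
$W-|a|^2/2$ is bounded and has bounded derivatives. For a vector $w$ that
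depends only on $(x,y)$, integration by parts therefore gives
\[
 \E_s[\partial_wf\mid x,y]=\E_s[f\,\partial_wW\mid x,y] \tag{17}
\]
whenever $f$ is locally Lipschitz and $f,\nabla f$ grow at most polynomially. In
particular,
\[
 H:=\E_s[\nabla^2W\mid y]=\E_s[\nabla W\,\nabla W^T\mid y]\ge0 .
\]

\begin{lemma}
We have $\E_s\|\nabla^2W-\nabla^2V\|^2\le C$ and
$\E_s\|\nabla^2W-H\|^2\le CR^{7/8}$.
\end{lemma}

\begin{proof}
Differentiating and then substituting $y=\Phi(a)+\varepsilon g$, we find
\[
 \nabla^2W-\nabla^2V=\varepsilon^{-2}\sum_i\nabla\Phi_i\nabla\Phi_i^T
 -\varepsilon^{-1}\sum_ig_i\nabla^2\Phi_i .
\]
The first term has norm at most $Cd/(\varepsilon^2R)\le C$. Since $g$ is
independent of $a$, the second has mean square norm at most
$Cd/(\varepsilon^2R)\le C$.

Next, $B(a)-\sum y_iY_i$ is the sum of $-\varepsilon\sum g_iY_i$ and a vector of
bounded norm orthogonal to $Y_1,\dots,Y_d$. By (13) and $\beta\le R^{1/100}$,
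\[
 \E_s\Big\|\nabla^2V-I-\beta M\sum_iy_i\cA Y_i\Big\|^2
 \le C\beta^2M^2(\mu_1\varepsilon^2d+\mu_{d+1})
 \le C\beta^2R^{5/6}\sqrt{\ln R}\le CR^{7/8}.
\]
The second claim follows, because $H$ is the best mean square approximation to
$\nabla^2W$ by a function of $y$.
\end{proof}

Define
\[
 S=(I+H)^{-1},\qquad\Gamma_x=L_xSL_x^T,\qquad
 \Delta_x=L_xS(\nabla^2W-H)SL_x^T .
\]
The trace of $S$ measures the number of soft directions. We have $0\le S\le I$,
$SHS\le S$ and $\Gamma_x\le K^2\le I$. The family $\Delta$ equals
$\cA^*[S(\nabla^2W-H)S]$. Lemma 4 and (13) thus give
$\E_s\|\Delta_x\|^2\le CR^{-1/8}$, and so
\[
 \E_s\|\Delta_x\|\le CR^{-1/16}\le C\beta^{-6}. \tag{18}
\]
If $w=SL_x^Tb$ and $\hat w=SL_x^T\hat b$, then
\[
 \partial_w\partial_{\hat w}W=\langle w,H\hat w\rangle
 +\langle b,\Delta_x\hat b\rangle,\qquad
 0\le\langle w,Hw\rangle\le\langle b,\Gamma_xb\rangle . \tag{19}
\]

\subsection{Stiff and soft directions}

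\begin{lemma}
For fixed $\gamma\in(0,1)$,
\[
 1-\frac2M\E_s\tr S\le\frac{2s}{\gamma^2}\,\beta p+o(1). \tag{20}
\]
\end{lemma}

\begin{proof}
We have $S(H-I)=I-2S$, and $S$ depends only on $y$. By the first part of
Lemma 4 and $\|S\|\le\sqrt M$,
\[
 1-\frac2M\E_s\tr S=\frac1M\E_s\tr[S(\nabla^2W-I)]
 =\beta\,\E_s\tr(\Gamma_xB_x)+O(M^{-1/2}). \tag{21}
\]
Let $\lambda_i$ and $h_i$ be the eigenvalues and orthonormal eigenvectors of
$\Gamma_x$. By the min-max principle, the ordered $\lambda_i$ are bounded by the
ordered eigenvalues $(|j|!)^{-1/2}$ of $K^2$. The number of
$\lambda_i\ge\beta^{-2}$ is therefore at most $q=Cs/\ln s$. The remaining
eigenvalues sum to at most $\beta^{-3/2}\sum\lambda_i^{1/4}\le C\beta^{-3/2}$.

For $\lambda_i\ge\beta^{-2}$ put $w_i=\lambda_i^{-1/2}SL_x^Th_i$ and
$Z_i=\partial_{w_i}W$. Then $L_xw_i=\lambda_i^{1/2}h_i$. By (18) and (19),
\[
 \partial_{w_i}Z_j=G_{ij}+E_{ij},\qquad0\le G\le I,\qquad
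 \E_s\|E\|\le C\beta^{-4},
\]
where $G_{ij}=\langle w_i,Hw_j\rangle$. Applying (17) twice, we obtain
\begin{align}
 \E_s\tr(\Gamma_xB_x)
 &=\E_s\sum_i\partial_{w_i}^2[\phi(L_xa)]+O(\beta^{-3/2})\notag\\
 &=\E_s\big[\phi(L_xa)(|Z|^2-\tr G-\tr E)\big]+O(\beta^{-3/2})\notag\\
 &\le\E_s\big[\phi(L_xa)|Z|^2\big]+o(\beta^{-1}). \tag{22}
\end{align}

It remains to control large values of $|Z|$. Put $t=2s/\gamma^2$ and
$f(\tau)=\exp[\gamma(\min\{\tau,t\}-t)/2]$. Then $0<f\le1$, and
$2f'=\gamma f$ for $\tau<t$, while $f=1$ for $\tau\ge t$. Apply (17) to
$Z_if(|Z|^2)$ in the direction $w_i$, and sum over $i$. With $f$ and $f'$
evaluated at $|Z|^2$,
\begin{align*}
 \E_s[|Z|^2f]&=\E_s\big[f\tr(G+E)+2f'\langle Z,(G+E)Z\rangle\big]\\
 &\le q\,\E_sf+\gamma\,\E_s[|Z|^2f]+C(\sqrt q+t)\beta^{-4}.
\end{align*}
If $|Z|^2\ge2q/(1-\gamma)$, then $qf\le(1-\gamma)|Z|^2f/2$. Otherwise
$f\le\exp[q/(1-\gamma)-s/\gamma]$. Since $q=o(s)$ and $\gamma<1$,
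\[
 \frac{1-\gamma}2\,\E_s[|Z|^2f]\le q\,e^{q/(1-\gamma)-s/\gamma}
 +C(\sqrt q+t)\beta^{-4}=o(\beta^{-1}).
\]
Finally, $\phi|Z|^2\le t\phi+|Z|^2f$. The right-hand side of (22) is thus at
most $tp+o(\beta^{-1})$, and (21) gives (20).
\end{proof}

\begin{lemma}
Fix $\delta\in(0,1/7)$. If $s$ is large enough, $\E_s\tr S>2\delta M$ and
$\Lambda(s)\le M\ln s$, then $p\ge s^{-C}$, where $C$ depends only on $\delta$.
\end{lemma}

\begin{proof}
All constants in this proof may depend on $\delta$. Since $\tr S\le M$, we have
$\tr S\ge\delta M$ with probability at least $\delta$. By Lemma 3 there is an
event $\mathcal G$, determined by $(x,y)$ and of probability at least
$\kappa_1=\delta c_\delta$, on which some $b=b(x,y)$ satisfies (14). Put $b=0$
outside $\mathcal G$.

The Gibbs measure has density at most $e^\Lambda$ with respect to the standard
Gaussian measure. By Jensen's inequality,
\[
 \tfrac14\E_s|a|^2\le\ln\E_se^{|a|^2/4}\le\Lambda+\tfrac M2\ln2 .
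\]
Hence $\E_s|L_xa|^2\le C\ln s$ by (11). We may therefore choose
$A=C\sqrt{\ln s}\ge1$ so that $|L_xa|>A$ has probability at most $\kappa_1/4$.
Put
\[
 w=100A\,SL_x^Tb,\qquad Z=\partial_wW,\qquad
 v=\langle w,Hw\rangle=\E_s[Z^2\mid x,y].
\]
By (19), $v\le T$ for a deterministic $T=C\ln s$. For large $s$, Chebyshev's
inequality shows that $|Z|>T$ has probability at most $\kappa_1/4$. The event
\[
 \mathcal G'=\mathcal G\cap\{|L_xa|\le A\}\cap\{|Z|\le T\}
\]
thus has probability at least $\kappa_1/2$. On $\mathcal G'$, the vector
$L_x(a+w)$ is within $2A$ of $100Ae_0$. Since $98A-32\sqrt{1+4A^2}\ge1$, we have
$\phi(L_x(a+w))=1$ there.

We now compare the shifted wave with the original one. Take a smooth function
$0\le\chi\le1$ that equals $1$ on $[-2T,2T]$, vanishes outside $[-3T,3T]$ and
satisfies $|\chi'|\le1$. For $0\le\tau\le1$ put
\[
 f_\tau(Z)=\chi(Z+\tau v)\,e^{-\tau Z-\tau^2v/2},\qquad
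 m(\tau)=\E_s\big[{\bf 1}_{\mathcal G}\,\phi(L_x(a+\tau w))\,f_\tau(Z)\big].
\]
Then $m(0)\le p$ and $m(1)\ge\frac12\kappa_1e^{-2T}$. Direct differentiation
gives $\partial_\tau f_\tau=vf_\tau'-Zf_\tau$ and $|f_\tau'|\le2e^{4T}$.

Differentiating $\phi(L_x(a+\tau w))$ in $\tau$ is the same as applying
$\partial_w$. By (17), the term of $m'(\tau)$ in which $\phi$ is differentiated
equals $\E_s[{\bf 1}_{\mathcal G}\,\phi\,(Zf_\tau-f_\tau'\partial_wZ)]$.
Therefore
\[
 m'(\tau)=\E_s\big[{\bf 1}_{\mathcal G}\,\phi(L_x(a+\tau w))\,
 f_\tau'(Z)\,(v-\partial_w^2W)\big].
\]
By (18) and (19), $|m'(\tau)|\le CA^2e^{4T}\beta^{-6}$. Hence
\[
 p\ge\tfrac12\kappa_1e^{-2T}-CA^2e^{4T}\beta^{-6}.
\]
Since $e^T$ is a fixed power of $s$ and $\beta=e^s$, the lemma follows.
\end{proof}

We can now prove (16). If $\E_s\tr S\le2\delta M$, Lemma 5 with
$\gamma=1-\delta$ gives $\beta p\ge(1-7\delta)/(2s)$ for large $s$. Otherwise
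Lemma 6 gives $\beta p\ge e^ss^{-C}\ge1$.

To integrate (16), put $s_1=\eta\ln R$. Let $s_*$ be the largest
$s\in[s_0,s_1]$ with $\Lambda(s)\ge M\ln s$, and let $s_*=s_0$ if there is no
such $s$. In both cases $\Lambda(s_*)\ge M\ln(s_*/s_0)$, and (16) applies on
$(s_*,s_1)$. Thus
\[
 \Lambda(s_1)\ge(1-7\delta)\frac M2\ln\frac{s_1}{s_0}
 =(1-7\delta)R\ln\ln R-O(R).
\]
By (15) and Markov's inequality,
$\Prob\{F\le R^{-\eta}\}\le e^{M-\Lambda(s_1)}$. Since $\delta$ is arbitrary,
this proves the Proposition and completes the proof of Theorem 1.

\section{Streamlines}

The streamlines are the integral curves of ${\bf j}$. Those computed in
Ref.~\cite{BPSS} wind irregularly between the vortices when the billiard is
chaotic. One may ask how likely a chaotic state is to carry an orderly flow
through a large region instead. A weak requirement is that no streamline closes.
A much stronger one is that the flow advances everywhere in a prescribed
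direction. To leading order in the exponent, the two are equally rare.

\begin{theorem}
The probability that $D_R$ contains no closed streamline, and the probability
that $j_1>0$ throughout $D_R$, are both $\exp[-(2+o(1))R\ln\ln R]$.
\end{theorem}

\begin{proof}
On the event constructed in case (a) of Sec.~II\,A, $\psi-e^{ix_1}$ and its
gradient are at most $1/10$. Hence $j_1\ge1-2/10-1/100>0$ on $D_R$. If $j_1>0$,
then $x_1$ increases along every streamline, and none can close. So (7) bounds
both probabilities from below.

Near a nodal point with Jacobian $J\ne0$, taken as the origin, we have
${\bf j}=J\,(-x_2,x_1)+O(|x|^2)$. The current is divergence free, and its stream
function has a nondegenerate extremum at this point. The nodal point is
therefore surrounded by arbitrarily small closed streamlines. Almost surely,
then, a disc without closed streamlines has no nodal point, and Theorem 1 bounds
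both probabilities from above.
\end{proof}

\end{document}
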